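\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}

\title[Connection matrices and face-vertex transformations]{On connection matrices and face-vertex transformations for the Lie super algebras $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the connection matrices of the quantum Knizhnik-Zamolodchikov equations of the $\mathcal U_q(\widehat{\gl}(m|n))$ Perk-Schultz model, for all $m,n$, any number of variables and an explicit range of parameters. They are local actions of one elliptic dynamical $R$-matrix, which Galleas and Stokman obtained for $\gl(2|1)$. We then settle their question whether this $R$-matrix admits a face-vertex transformation. Let $p$ be the nome, $q^2\notin p^{\Z}$ and $mn>0$. A transformation exists if and only if $q^4\in p^{\Z}$. For all other $q$ there is no transformation to a vertex model with any finite number of states, and none of the dynamical parameters can be removed.
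\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quantum Knizhnik-Zamolodchikov equations}
A trigonometric $R$-matrix determines a holonomic system of difference equations, the quantum Knizhnik-Zamolodchikov (qKZ) equations \cite{FR}. If the $R$-matrix comes from a Hecke algebra, the system is a case of Cherednik's \cite{C} quantum affine KZ equations. Each asymptotic sector carries a basis of power series solutions, and the connection problem asks for the matrices that relate these bases.

For the six-vertex model Frenkel and Reshetikhin \cite{FR} found that the answer is an elliptic solution of what is now called the dynamical quantum Yang-Baxter equation \cite{F}. De Moura \cite{Mo} and Konno \cite{Ko} extended this to vector representations of classical Lie algebras, and Stokman \cite{S} to principal series modules of affine Hecke algebras.

\subsection{The case of Lie super algebras}
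Galleas and Stokman \cite{GS} treated the Perk-Schultz model \cite{PS} of type $\gl(2|1)$ with generic parameters. From the connection matrices in two and three variables they extracted an elliptic $9\times 9$ matrix. Their main theorem \cite[Thm. 2.3]{GS} states that it is a unitary solution of the dynamical quantum Yang-Baxter equation. In \cite[\S 1.6]{GS} they pose two problems. The first is to compute the connection matrices for $\gl(m|n)$ and compare them with the known face models. The second is to decide whether a face-vertex transformation removes the dynamical parameters.

\subsection{Relation to elliptic face and vertex models}
Elliptic face models of type $\gl(m|n)$ were introduced by Okado \cite{O}, Deguchi and Fujii \cite{DF} and Deguchi and Martin \cite{DM}. Elliptic dynamical $R$-matrices for Lie super algebras also arise from quasi-Hopf twists \cite{ZG} and from elliptic stable envelopes \cite{IMZ}.

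For $n=0$ the face model is equivalent to Belavin's vertex model \cite{Be} by the face-vertex transformation of Baxter \cite{Ba} and Jimbo, Miwa and Okado \cite{JMO}. The closest negative result known to us has no spectral parameter: for finite dimensional simple Lie algebras the dynamical coboundary equation can only be solved in type $A$, see \cite{BRT}. We know of no earlier answer to the question for $mn>0$.

\subsection{The goals of the paper}
We solve both problems. Theorem \ref{main1} gives the connection matrices for all $\gl(m|n)$ and any number of variables. The parameter $q$ need not be generic, and the twist only has to avoid finitely many explicit hyperplanes modulo periods. The resulting $R$-matrix consists of the known face weights (Remark \ref{face}).

Our main result is Theorem \ref{main2}. It shows that for $mn>0$ a face-vertex transformation exists exactly when $q^4\in p^\Z$. The negative part allows the vertex model to have any finite number of states. It assumes neither that the transformation is invertible, nor that the vertex weights are elliptic or depend on a difference of spectral parameters. We also solve the problem on a single lattice of heights, where no regularity in the heights is assumed.

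The obstruction is local. An even step and an odd step shift the corresponding dynamical parameter in the \emph{same} direction. Near a pole of the face weights this forces a product of two weights to vanish to second order, whereas it has a simple zero.

\subsection{Future directions}
We do not treat the connection problem on the excluded hyperplanes. Nor do we exclude elliptic vertex models for Lie super algebras that arise in other ways; a recent one on $\C^{2|2}$ is due to Motegi \cite{M2}. Theorem \ref{main2} shows that, for $q^4\notin p^\Z$, no such model is a face-vertex transform of a $\gl(m|n)$ face model with $mn>0$.

\vspace{1em}
\noindent{\bf Outline.} Section \ref{Sec2} introduces the dynamical $R$-matrix and states the two theorems. Section \ref{Sec3} diagonalises the spin representation, and Section \ref{Sec4} computes the connection matrices. Section \ref{Sec5} proves the obstruction to face-vertex transformations. Section \ref{Sec6} constructs them for the exceptional parameters.

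\section{The elliptic dynamical $R$-matrix and the main results}\label{Sec2}

\subsection{The Lie super algebra $\gl(m|n)$}
Put $d=m+n$. Fix signs $\sigma_1,\dots,\sigma_d$, of which $m$ are $+1$ and $n$ are $-1$, in any order. We call $a$ even if $\sigma_a=1$ and odd otherwise. Let $V$ be the vector representation of $\gl(m|n)$, with basis $v_1,\dots,v_d$. We identify the Cartan subalgebra and its dual with $\C^d$ by the supertrace form, so that $v_a$ has weight $\epsilon_a:=\sigma_ae_a$.

If $G(\lambda)$ is an operator on a tensor power of $V$ depending on $\lambda\in\C^d$, then $G(\lambda+\beta h_k)$ acts as $G(\lambda+\beta\epsilon_a)$ on tensors with $v_a$ in the $k$th leg.

\subsection{The dynamical $R$-matrix}
Fix $0<p<1$ and $\kappa\in\C$, and put
\[
q=p^{-\kappa},\qquad \hbar=2\kappa,\qquad \tau=-2\pi\ii/\log p,\qquad \Lambda=\Z+\tau\Z .
\]
\emph{We assume throughout that $\hbar\notin\Lambda$}, that is, $q^2\notin p^\Z$. Write $(z)_\infty=\prod_{k\geq0}(1-p^kz)$ and $\theta(z)=(z)_\infty(p/z)_\infty$, with several arguments denoting a product. The function $[x]:=p^{x(x-1)/2}\theta(p^x)$ is odd and entire, has simple zeros on $\Lambda$ and no others, and satisfies
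\begin{equation}\label{qp}
[x+1]=-[x],\qquad [x+\tau]=-e^{-2\pi\ii x-\pi\ii\tau}[x].
\end{equation}
Define
\begin{equation}\label{AB}
\begin{split}
A^y(x)&:=\frac{[\hbar][y-x]}{[y][\hbar-x]}=p^{(\hbar-y)x}\frac{\theta(p^\hbar,p^{y-x})}{\theta(p^y,p^{\hbar-x})},\\
B^y(x)&:=\frac{[\hbar-y][x]}{[y][\hbar-x]}=p^{\hbar(x-y)}\frac{\theta(p^{\hbar-y},p^{-x})}{\theta(p^{-y},p^{\hbar-x})},\\
w(x)&:=\frac{[\hbar+x]}{[\hbar-x]}=p^{(2\hbar-1)x}\frac{\theta(p^{\hbar+x})}{\theta(p^{\hbar-x})}.
\end{split}
\end{equation}
Put $w_a=1$ for even $a$ and $w_a=w$ for odd $a$. The functions $A^y$ and $B^y$ are $1$-periodic in $y$, and
\begin{equation}\label{mult}
A^{y+\tau}(x)=e^{2\pi\ii x}A^y(x),\qquad B^{y+\tau}(x)=e^{2\pi\ii\hbar}B^y(x).
\end{equation}

\begin{defi}
For $x\in\C$ and $\lambda\in\C^d$ define $\cR(x;\lambda)\in\End(V\otimes V)$ by
\begin{align*}
\cR(x;\lambda)v_a\otimes v_a&=w_a(x)\,v_a\otimes v_a,\\
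\cR(x;\lambda)v_a\otimes v_b&=A^{\lambda_a-\lambda_b}(x)\,v_a\otimes v_b+\sigma_a\sigma_bB^{\lambda_a-\lambda_b}(x)\,v_b\otimes v_a\qquad(a\neq b).
\end{align*}
\end{defi}

\begin{thm}\label{main1}
Let $m$ and $n$ be arbitrary.
\begin{enumerate}
\item[{\bf (a)}] Let $N\geq2$. On every regular weight space of $V^{\otimes N}$ (Definition \ref{regular}), the qKZ equations \eqref{qKZ} of the Perk-Schultz model have a basis of asymptotically free solutions whose connection matrices are
\[
\cR_{i,i+1}\bigl(z_i-z_{i+1};\lambda-\hbar(h_1+\cdots+h_{i-1})\bigr),\qquad 1\leq i<N.
\]
Here $\lambda$ is given in terms of the twist by \eqref{lambda}.
\item[{\bf (b)}] We have $\cR(x;\lambda)\cR(-x;\lambda)=1$ and
\begin{equation}\label{dYB}
\begin{split}
\cR_{12}(x;\lambda)&\cR_{23}(x+y;\lambda-\hbar h_1)\cR_{12}(y;\lambda)\\
&=\cR_{23}(y;\lambda-\hbar h_1)\cR_{12}(x+y;\lambda)\cR_{23}(x;\lambda-\hbar h_1).
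\end{split}
\end{equation}
\end{enumerate}
\end{thm}

The basis in {\bf (a)} is specified in Theorem \ref{conn}.

\begin{rema}
For $\sigma=(1,1,-1)$, $\cR$ is the matrix of \cite[Def. 2.2]{GS}. Since $\cR(x;\lambda+\kappa(h_1+h_2))=\cR(x;\lambda+\kappa\sigma)$, the substitution $\lambda=\phi+\kappa(h_1+h_2+h_3)-\kappa\sigma$ turns \eqref{dYB} into the equation of \cite[Thm. 2.3]{GS}.
\end{rema}

\begin{rema}\label{face}
Put $\{u\}=[\hbar u]$, $x=-\hbar u$ and $\lambda_a-\lambda_b=-\hbar\omega$. The entries of $\frac{[\hbar-x]}{[\hbar]}\cR(x;\lambda)$ become
\[
\frac{\{1+\sigma_au\}}{\{1\}},\qquad \frac{\{\omega-u\}}{\{\omega\}},\qquad \sigma_a\sigma_b\frac{\{u\}\{\omega+1\}}{\{1\}\{\omega\}}.
\]
Up to gauge these are the weights of the $\gl(m|n)$ face models \cite{O,DF,DM}; compare \cite[\S 2.2]{M1}. Thus part {\bf (b)} on its own is essentially known. We obtain it as a consequence of {\bf (a)}.
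\end{rema}

\subsection{Face-vertex transformations}
Let $W$ be a finite dimensional complex vector space and $R(z_1,z_2)$ a meromorphic function with values in $\End(W\otimes W)$. We call $R$ a \emph{vertex matrix} and impose no equation on it. For vectors $\xi_a(z;\lambda)\in W$ consider the \emph{exchange relations}, in which $x=z_1-z_2$, $a\neq b$ and $y=\lambda_a-\lambda_b$:
\begin{equation}\label{exch}
\begin{split}
R(z_1,z_2)\,\xi_a(z_1;\lambda)\otimes\xi_a(z_2;\lambda-\hbar\epsilon_a)&=w_a(x)\,\xi_a(z_2;\lambda)\otimes\xi_a(z_1;\lambda-\hbar\epsilon_a),\\
R(z_1,z_2)\,\xi_a(z_1;\lambda)\otimes\xi_b(z_2;\lambda-\hbar\epsilon_a)&=A^y(x)\,\xi_a(z_2;\lambda)\otimes\xi_b(z_1;\lambda-\hbar\epsilon_a)\\
&\quad+\sigma_a\sigma_bB^y(x)\,\xi_b(z_2;\lambda)\otimes\xi_a(z_1;\lambda-\hbar\epsilon_b).
\end{split}
\end{equation}
In terms of $S(z;\lambda):V\to W$, $v_a\mapsto\xi_a(z;\lambda)$, they take the familiar form
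\[
R(z_1,z_2)S_1(z_1;\lambda)S_2(z_2;\lambda-\hbar h_1)=S_1(z_2;\lambda)S_2(z_1;\lambda-\hbar h_1)\cR(z_1-z_2;\lambda).
\]

\begin{defi}
A \emph{face-vertex transformation} is a solution of \eqref{exch} in which each $\xi_a$ is a nonzero meromorphic function of $(z,\lambda)$.

A \emph{lattice of heights} is a set $\mathcal O=\lambda^0+\hbar\Z^d$ with $\lambda^0_a-\lambda^0_b\notin\Lambda+\hbar\Z$ for $a\neq b$. A \emph{system of intertwining vectors on $\mathcal O$} is a solution of \eqref{exch} for $\lambda\in\mathcal O$ in which each $\xi_a(\cdot\,;\lambda)$ is a nonzero meromorphic function of $z$.
\end{defi}

\begin{thm}\label{main2}
Let $m,n\geq1$.
\begin{enumerate}
\item[{\bf (a)}] A face-vertex transformation to some vertex matrix exists if and only if $2\hbar\in\Lambda$. In that case $S$ can be chosen invertible, and $R$ can be chosen to depend only on $z_1-z_2$ and to satisfy the quantum Yang-Baxter equation in braid form.
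\item[{\bf (b)}] Let $2\hbar\notin\Lambda$. Suppose that \eqref{exch} holds with nonzero meromorphic $\xi_a(z;\lambda)$ and with a meromorphic $R(z_1,z_2;\lambda)$ that may depend on $\lambda$. Then for every even $a$ and odd $b$, $R$ has a pole along at least one of the hyperplanes $\lambda_a-\lambda_b=0$ and $\lambda_a-\lambda_b=\hbar$. In particular, $R$ is constant in no direction of $\C^d$ other than $(1,\dots,1)$.
\item[{\bf (c)}] A lattice of heights carries a system of intertwining vectors for some vertex matrix if and only if $\hbar$ has finite order in $\C/\Lambda$.
\end{enumerate}
\end{thm}

The condition $2\hbar\in\Lambda$ means $q^4\in p^\Z$. The matrix $\cR$ is itself constant in the direction $(1,\dots,1)$, so by {\bf (b)} all of its $d-1$ dynamical parameters are essential. In {\bf (c)} the vectors may be rescaled independently at each height. Hence {\bf (c)} also applies to gauges of the face weights that involve square roots.

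\section{The spin representation associated to $\gl(m|n)$}\label{Sec3}

\subsection{The affine Hecke algebra action}
Choose $t_{ab}\in\C^\times$ for $a\neq b$ with $t_{ab}t_{ba}=1$. The braid limit of the Perk-Schultz matrix \cite{PS} is given by $\mathcal Bv_a\otimes v_a=\sigma_aq^{\sigma_a}v_a\otimes v_a$ and
\[
\mathcal Bv_a\otimes v_b=
\begin{cases}
t_{ab}\,v_b\otimes v_a+(q-q^{-1})\,v_a\otimes v_b& (a<b),\\
t_{ab}\,v_b\otimes v_a& (a>b).
\end{cases}
\]
The choice in \cite{GS} is $t_{ab}=\sigma_a\sigma_b$. The matrix $\mathcal B$ satisfies the braid relation and $(\mathcal B-q)(\mathcal B+q^{-1})=0$. Fix a twist $\phi\in\C^d$. On $V^{\otimes N}$ put $T_i=\mathcal B_{i,i+1}$ and
\[
\zeta(v_{a_1}\otimes\cdots\otimes v_{a_N})=p^{-\phi_{a_N}}\,v_{a_N}\otimes v_{a_1}\otimes\cdots\otimes v_{a_{N-1}}.
\]
These operators define the spin representation of the extended affine Hecke algebra \cite[\S 3.3]{GS}. The elements
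\[
Y_j:=T_{j-1}\cdots T_1\,\zeta\,T_{N-1}^{-1}\cdots T_j^{-1}\qquad(1\leq j\leq N)
\]
commute with each other and satisfy the Bernstein relations
\begin{equation}\label{BZ}
Y_{i+1}=T_iY_iT_i,\qquad T_iY_j=Y_jT_i\quad(j\neq i,i+1).
\end{equation}

\subsection{Quantum KZ equations}
Let $s_i$ be the transposition $i\leftrightarrow i+1$ and put
\[
C_i(x)=\frac{T_i^{-1}-p^xT_i}{q^{-1}-qp^x},\qquad
(\nabla_if)(\mathbf z)=C_i(z_i-z_{i+1})f(s_i\mathbf z).
\]
Together with $f\mapsto\zeta f(z_2,\dots,z_N,z_1-1)$, the $\nabla_i$ generate an action of $S_N\ltimes\Z^N$ on meromorphic functions $f:\C^N\to V^{\otimes N}$, in which $s_i$ acts as $\nabla_i$; see \cite{C} and \cite[\S 3.4]{GS}. The qKZ equations express invariance under $\Z^N$:
\begin{equation}\label{qKZ}
K_j(\mathbf z)f(\mathbf z-e_j)=f(\mathbf z)\qquad(1\leq j\leq N),
\end{equation}
where
\[
K_j=C_{j-1}(z_{j-1}-z_j)\cdots C_1(z_1-z_j)\,\zeta\,C_{N-1}(z_N-z_j+1)\cdots C_j(z_{j+1}-z_j+1).
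\]
In particular each $\nabla_i$ preserves the space of solutions.

We use the variables $u_i=p^{z_{i+1}-z_i}$ for $1\leq i<N$. In the product $K_j$, the factor $C_k$ is a rational function of $u_k\cdots u_{j-1}$ if $k<j$, and of $u_j\cdots u_k$ if $k\geq j$. When that monomial vanishes, the factor equals $q^{-1}T_k$, respectively $qT_k^{-1}$. Hence $K_j$ is regular at $\mathbf u=0$, with value $q^{N+1-2j}Y_j$.

\subsection{A basis of eigenvectors}
Fix $\mathbf r\in\Z_{\geq0}^d$ with $r_1+\cdots+r_d=N$. Let $\mathcal K[\mathbf r]$ be the set of words $\alpha=(\alpha_1,\dots,\alpha_N)$ containing each letter $a$ exactly $r_a$ times. The tensors $v_\alpha=v_{\alpha_1}\otimes\cdots\otimes v_{\alpha_N}$ with $\alpha\in\mathcal K[\mathbf r]$ span a weight space $V_{\mathbf r}$, which is stable under the $T_i$ and $\zeta$. Choose any $\lambda\in\C^d$ with
\begin{equation}\label{lambda}
p^{\lambda_a}=p^{-\phi_a}(\sigma_aq^{\sigma_a})^{1-r_a}\prod_{b\neq a}t_{ab}^{r_b},
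\end{equation}
and put
\[
\mu_j(\alpha)=\lambda_{\alpha_j}-\hbar\sigma_{\alpha_j}\#\{k<j\mid\alpha_k=\alpha_j\}.
\]

\begin{defi}\label{regular}
The weight space $V_{\mathbf r}$ is \emph{regular} if
\[
(\lambda_a-\hbar\sigma_ak)-(\lambda_b-\hbar\sigma_bl)\notin\Lambda+\{0,\hbar,-\hbar\}
\]
for all $a\neq b$, $0\leq k<r_a$ and $0\leq l<r_b$.
\end{defi}

This says precisely that the coefficients $B^y$ occurring in Theorem \ref{main1}{\bf (a)} are finite and nonzero. We assume regularity until the end of Section \ref{Sec4}. It implies, for $\alpha,\beta\in\mathcal K[\mathbf r]$,
\begin{equation}\label{sep}
\mu_j(\alpha)-\mu_k(\beta)\in\Lambda\quad\Longrightarrow\quad\alpha_j=\beta_k.
\end{equation}
Write $c(y)=(q-q^{-1})/(p^y-1)$, so that $c(y)+c(-y)=q^{-1}-q$.

\begin{lem}\label{eigen}
There is a unique basis $\{b_\alpha\}_{\alpha\in\mathcal K[\mathbf r]}$ of $V_{\mathbf r}$ such that $b_\alpha=v_\alpha$ for the weakly increasing word $\alpha$, $Y_jb_\alpha=p^{\mu_j(\alpha)}b_\alpha$ for all $j$ and $\alpha$, and
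\begin{equation}\label{Taction}
T_ib_\alpha=
\begin{cases}
\sigma_aq^{\sigma_a}b_\alpha&\text{if }\alpha_i=\alpha_{i+1}=a,\\
-c(y)b_\alpha+\sigma_a\sigma_b(q+c(y))b_{s_i\alpha}&\text{if }\alpha_i=a\neq b=\alpha_{i+1},
\end{cases}
\end{equation}
where $y=\mu_i(\alpha)-\mu_{i+1}(\alpha)$.
\end{lem}

\begin{proof}
Let $\alpha$ be weakly increasing and let $j$ be the position of the $k$th letter $a$. Applied to $v_\alpha$, the operator $Y_j$ carries this letter once around the word. Passing a letter $b\neq a$ contributes $t_{ab}$. The other letters $a$ contribute $(\sigma_aq^{\sigma_a})^{(k-1)-(r_a-k)}$, and $\zeta$ contributes $p^{-\phi_a}$. By \eqref{lambda} the product is $p^{\mu_j(\alpha)}$.

Let $v$ be a joint eigenvector of the $Y_j$ with eigenvalues $p^{\mu_j}$, and suppose that $y=\mu_i-\mu_{i+1}$ has $p^y\neq1$. By \eqref{BZ}, $(T_i+c(y))v$ is zero or a joint eigenvector with the $i$th and $(i+1)$th eigenvalues interchanged. The Hecke relation gives
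\begin{equation}\label{invol}
(T_i+c(-y))(T_i+c(y))=(q+c(-y))(q+c(y)).
\end{equation}
If $\alpha_i\neq\alpha_{i+1}$, then $\mu(s_i\alpha)=s_i\mu(\alpha)$, and the right hand side of \eqref{invol} is nonzero by regularity.

We use the second line of \eqref{Taction} with $a<b$ to define $b_{s_i\alpha}$ from $b_\alpha$, along a chain of words with an increasing number of inversions. By induction the resulting eigenvector is
\[
b_\alpha=\Bigl(\prod_{j<k,\ \alpha_j>\alpha_k}\frac{\sigma_{\alpha_j}\sigma_{\alpha_k}t_{\alpha_k\alpha_j}}{q+c(\mu_k(\alpha)-\mu_j(\alpha))}\Bigr)v_\alpha+\cdots,
\]
where the omitted terms involve words with fewer inversions. So these vectors form a basis. By \eqref{sep} the joint eigenspaces are one-dimensional, and therefore $b_\alpha$ does not depend on the chain. The case $a>b$ of \eqref{Taction} follows from \eqref{invol}.

Finally let $\alpha_i=\alpha_{i+1}=a$. Then $y=\sigma_a\hbar$ and $p^y\neq1$. By \eqref{sep} the interchanged eigenvalues do not occur in $V_{\mathbf r}$. Hence $T_ib_\alpha=-c(\sigma_a\hbar)b_\alpha=\sigma_aq^{\sigma_a}b_\alpha$.
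\end{proof}

\section{Connection matrices}\label{Sec4}

Put $\nu_j(\alpha)=\mu_j(\alpha)-\kappa(N+1-2j)$ and
\[
g(y)=p^{-\kappa y}\frac{(p^{1-\hbar+y})_\infty}{(p^{1+y})_\infty},\qquad
\rho_\alpha=\prod_{j<k,\ \alpha_j\neq\alpha_k}g\bigl(\mu_j(\alpha)-\mu_k(\alpha)\bigr).
\]
By regularity $\rho_\alpha$ is finite and nonzero. The following is the precise form of Theorem \ref{main1}{\bf (a)}.

\begin{thm}\label{conn}
For $\alpha\in\mathcal K[\mathbf r]$ the equations \eqref{qKZ} have a unique $V_{\mathbf r}$-valued meromorphic solution $\Phi_\alpha(\mathbf z)=p^{(\nu(\alpha),\mathbf z)}F_\alpha(\mathbf u)$ with $F_\alpha$ holomorphic at $\mathbf u=0$ and $F_\alpha(0)=\rho_\alpha b_\alpha$. These solutions form a basis of the $V_{\mathbf r}$-valued solutions over the field of $\Z^N$-periodic meromorphic functions. The operator $\Phi(\mathbf z):v_\alpha\mapsto\Phi_\alpha(\mathbf z)$ on $V_{\mathbf r}$ satisfies
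\begin{equation}\label{connection}
C_i(z_i-z_{i+1})\Phi(s_i\mathbf z)=\Phi(\mathbf z)\,\cR_{i,i+1}\bigl(z_i-z_{i+1};\lambda-\hbar(h_1+\cdots+h_{i-1})\bigr).
\end{equation}
\end{thm}

For generic parameters one could also use the principal series method of \cite{GS}. We argue directly in order to cover the stated range. The strategy of constructing power series solutions and reducing to rank one is that of \cite{FR,vMS,S}.

\subsection{Asymptotically free solutions}
For $f=p^{(\nu(\alpha),\mathbf z)}F(\mathbf u)$ the equations \eqref{qKZ} read $L_jF=F$, where
\[
(L_jF)(\mathbf u)=p^{-\nu_j(\alpha)}K_j(\mathbf u)F(\dots,p^{-1}u_{j-1},pu_j,\dots).
\]
The $L_j$ are commuting operators on $V_{\mathbf r}[[\mathbf u]]$. Modulo terms of higher degree, $L_j$ multiplies $\mathbf u^{\mathbf k}b_\beta$ by
\begin{equation}\label{mono}
p^{\nu_j(\beta)-\nu_j(\alpha)+k_j-k_{j-1}},\qquad\text{where }k_0=k_N=0.
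\end{equation}
By \eqref{sep} these numbers equal $1$ for all $j$ only if $\beta=\alpha$ and $\mathbf k=0$. So on each quotient by the terms above a given degree, the joint eigenvalue $(1,\dots,1)$ has multiplicity one. Hence there is a unique formal solution $F=F_\alpha$ with constant term $\rho_\alpha b_\alpha$.

Composing the equations $L_jF=F$ gives
\begin{equation}\label{dilate}
F(\mathbf u)=K(\mathbf u)F(p\mathbf u),
\end{equation}
where $K$ is a constant times a product of matrices $K_j$ with rescaled arguments. Denote homogeneous components by $F^{[l]}$ and $K^{[l]}$. Then
\[
(1-p^lK^{[0]})F^{[l]}=\sum_{k\geq1}p^{l-k}K^{[k]}F^{[l-k]}.
\]
Take supremum norms on a polydisc so small that $\sum_{k\geq1}\|K^{[k]}\|\leq\frac12$. For large $l$ we get $\|F^{[l]}\|\leq\max_{k<l}\|F^{[k]}\|$. So $F$ converges near $0$, and \eqref{dilate} continues it meromorphically to $\C^{N-1}$.

The vectors $F_\alpha(0)$ are independent, so $\Phi(\mathbf z)$ is invertible. For any solution $f$ the function $\Phi^{-1}f$ is periodic. This proves the first two assertions of Theorem \ref{conn}.

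\subsection{Reduction to one variable}
Fix $i$ and write $x=z_i-z_{i+1}$ and $u=u_i=p^{-x}$. Let $\mathbf u'$ denote the other variables $u_j$. The matrix $K$ is regular at $(u,\mathbf u')=(u,0)$ for all but finitely many $u$. Iterating \eqref{dilate} shows that $F_\alpha$ is holomorphic at $(u,0)$ for generic $u$. Thus $f_\alpha(u):=F_\alpha|_{\mathbf u'=0}$ is a meromorphic function on $\C$.

The matrix $M(\mathbf z)=\Phi(\mathbf z)^{-1}C_i(x)\Phi(s_i\mathbf z)$ is $\Z^N$-periodic. Write its entries as
\[
M_{\beta\alpha}(\mathbf z)=p^{(\nu(\alpha),s_i\mathbf z)-(\nu(\beta),\mathbf z)}G_{\beta\alpha}(\mathbf u).
\]
The transposition $s_i$ replaces $u_i$ by $u_i^{-1}$ and $u_{i\pm1}$ by $u_{i\pm1}u_i$. So $G$ is holomorphic at $(u,0)$ for generic $u$, and we may expand it in powers of $\mathbf u'$.

Periodicity in $z_j$ for $j\neq i,i+1$ shows that the monomial $(\mathbf u')^{\mathbf k}$ can occur in $G_{\beta\alpha}$ only if \eqref{mono} equals $1$ for all $j\neq i,i+1$. By \eqref{sep} this forces $\beta\in\{\alpha,s_i\alpha\}$, and then $\mathbf k=0$. Hence $G$ depends only on $u$. Setting $\mathbf u'=0$ gives
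\begin{equation}\label{wall}
C_i(x)f_\alpha(1/u)=\sum_{\beta\in\{\alpha,s_i\alpha\}}G_{\beta\alpha}(u)f_\beta(u).
\end{equation}
With $y=\mu_i(\alpha)-\mu_{i+1}(\alpha)$ we have
\begin{equation}\label{MG}
M_{\alpha\alpha}=p^{(\hbar-y)x}G_{\alpha\alpha},\qquad M_{s_i\alpha,\alpha}=p^{\hbar x}G_{s_i\alpha,\alpha}\quad(s_i\alpha\neq\alpha).
\end{equation}

Now set $\mathbf u'=0$ in $L_jF_\alpha=F_\alpha$. For $j\neq i,i+1$ we get $Y_jf_\alpha=p^{\mu_j(\alpha)}f_\alpha$. So by \eqref{sep}, $f_\alpha$ takes values in the span of $b_\alpha$ and $b_{s_i\alpha}$. For $j=i$ we get
\begin{equation}\label{rankone}
(1-q^2pu)\,p^{\mu_i(\alpha)}Y_i^{-1}f_\alpha(u)=(1-puT_i^2)f_\alpha(pu).
\end{equation}

\subsection{The connection coefficients}
Suppose first that $\alpha_i=\alpha_{i+1}=a$, so that $y=\sigma_a\hbar$. If $a$ is even, then $f_\alpha$ is constant by \eqref{rankone} and $C_i(x)b_\alpha=b_\alpha$. Thus $M_{\alpha\alpha}=1$. If $a$ is odd, then
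\[
f_\alpha(u)=\rho_\alpha\frac{(p^{1+\hbar}u)_\infty}{(p^{1-\hbar}u)_\infty}b_\alpha,\qquad
C_i(x)b_\alpha=-p^\hbar\frac{1-p^{-\hbar}u}{1-p^\hbar u}b_\alpha.
\]
So $M_{\alpha\alpha}=-p^{\hbar+2\hbar x}\theta(p^{-\hbar}u)/\theta(p^\hbar u)=w(x)$.

Suppose next that $\alpha_i=a\neq b=\alpha_{i+1}$, and put $\eta=p^y$. Define a linear form $\chi$ on the span of $b_\alpha$ and $b_{s_i\alpha}$ by $\chi(b_\alpha)=1$ and $\chi(b_{s_i\alpha})=\sigma_a\sigma_b$. By \eqref{Taction} we have $\chi\circ T_i=q\chi$, and hence $\chi\circ C_i(x)=\chi$. Write
\[
f_\alpha=\rho_\alpha(k_1b_\alpha+\sigma_a\sigma_bk_2b_{s_i\alpha}),\qquad\psi=k_1+k_2 .
\]
Applying $\chi$ to \eqref{rankone} gives $k_1(u)+\eta k_2(u)=\psi(pu)$. Therefore
\[
(\eta-1)k_1(u)=\eta\psi(u)-\psi(pu),\qquad(\eta-1)k_2(u)=\psi(pu)-\psi(u).
\]
With $v=pu$, the coefficient of $b_\alpha$ in \eqref{rankone} gives
\[
(1-q^2v)k_1(u)=(1-v)k_1(v)+v(q-q^{-1})\bigl(c(y)\psi(v)-q^{-1}k_2(v)\bigr).
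\]
Eliminating $k_1$ and $k_2$, we find
\[
\eta(1-q^2v)\psi(v/p)-(1+\eta)(1-v)\psi(v)+(1-q^{-2}v)\psi(pv)=0.
\]
Since $y\notin\Lambda$, this equation has a unique power series solution with $\psi(0)=1$. It is the basic hypergeometric series
\[
\psi_y(u)={}_2\phi_1\bigl(p^\hbar,p^{\hbar-y};p^{1-y};p,p^{1-\hbar}u\bigr).
\]
In the same way $\chi(f_{s_i\alpha})=\sigma_a\sigma_b\rho_{s_i\alpha}\psi_{-y}$. Also $\rho_{s_i\alpha}/\rho_\alpha=g(-y)/g(y)$. Applying $\chi$ to \eqref{wall} therefore gives
\begin{equation}\label{first}
\psi_y(1/u)=G_{\alpha\alpha}(u)\psi_y(u)+\sigma_a\sigma_bG_{s_i\alpha,\alpha}(u)\frac{g(-y)}{g(y)}\psi_{-y}(u).
\end{equation}

Watson's formula \cite[(4.3.2)]{GR} states, for $c,a/b\notin p^\Z$, that
\[
{}_2\phi_1(a,b;c;p,z)=\frac{(b,c/a)_\infty\theta(az)}{(c,b/a)_\infty\theta(z)}\,{}_2\phi_1\Bigl(a,\frac{ap}c;\frac{ap}b;p,\frac{cp}{abz}\Bigr)+(a\leftrightarrow b).
\]
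For the parameters of $\psi_y(1/u)$ it yields
\begin{equation}\label{second}
\begin{split}
\psi_y(1/u)&=\frac{\theta(p^\hbar,p^yu)}{\theta(p^y,p^\hbar u)}\psi_y(u)+\frac{(p^{\hbar-y},p^{1-\hbar-y})_\infty\theta(u)}{(p^{1-y},p^{-y})_\infty\theta(p^\hbar u)}\psi_{-y}(u)\\
&=p^{(y-\hbar)x}A^y(x)\psi_y(u)+p^{-\hbar x}B^y(x)\frac{g(-y)}{g(y)}\psi_{-y}(u).
\end{split}
\end{equation}
In both \eqref{first} and \eqref{second}, the substitution $u\mapsto pu$ multiplies the coefficient of $\psi_y$ by $p^{\hbar-y}$ and that of $\psi_{-y}$ by $p^\hbar$. For \eqref{first} this follows from \eqref{MG} and the periodicity of $M$. If the coefficients in the two formulas differed, then $\psi_y/\psi_{-y}$ would be multiplied by $p^y\neq1$ under $u\mapsto pu$. This is impossible, since the quotient equals $1$ at $u=0$.

By \eqref{MG} we conclude that $M_{\alpha\alpha}=A^y(x)$ and $M_{s_i\alpha,\alpha}=\sigma_a\sigma_bB^y(x)$. Finally, $y$ is the difference of the coordinates $a$ and $b$ of $\lambda-\hbar(\epsilon_{\alpha_1}+\cdots+\epsilon_{\alpha_{i-1}})$. This proves \eqref{connection}. \qed

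\subsection{The dynamical quantum Yang-Baxter equation}
Apply $\nabla_1^2=1$ for $N=2$, and $\nabla_1\nabla_2\nabla_1=\nabla_2\nabla_1\nabla_2$ for $N=3$, to $\Phi$. By \eqref{connection} we obtain unitarity and \eqref{dYB} on each regular weight space. For given $\mathbf r$, every $\lambda$ arises from some $\phi$ through \eqref{lambda}. So both identities hold for generic $\lambda$, and hence identically. This completes the proof of Theorem \ref{main1}. \qed

\section{The obstruction to face-vertex transformations}\label{Sec5}

In this section $2\hbar\notin\Lambda$. Fix an even index $a$ and an odd index $b$, and write $+$ for $a$ and $-$ for $b$ in subscripts. Both steps $\lambda\mapsto\lambda-\hbar\epsilon_\pm$ lower $\lambda_a-\lambda_b$ by $\hbar$.

\subsection{Local configurations}
Call $(z_1,\dots,z_5)\in\C^5$ \emph{admissible} if the differences $x_{ij}=z_i-z_j$ with $i\neq j$ avoid $\Lambda+\{0,\hbar,-\hbar\}$, and
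\begin{equation}\label{triple}
w(x_{ij})w(x_{jk})w(x_{ki})\neq1\qquad\text{for distinct }i,j,k.
\end{equation}
Since $[2\hbar]\neq0$, the function $w$ has a pole at $\hbar$. So the product in \eqref{triple} is not constant, and generic points are admissible.

\begin{defi}
Fix an admissible point. Let $t\in\C$ and $y=\hbar+t$, with $t,y\notin\Lambda$. A \emph{patch} with parameter $t$ consists of operators $R_{ij},R_{ij}^\pm\in\End(W\otimes W)$ and nonzero vectors
\[
\xi^i_+,\ \xi^i_-,\ \xi^i_{++},\ \xi^i_{+-},\ \xi^i_{-+},\ \xi^i_{--},\ \xi^i_{++-},\ \xi^i_{-+-}\in W\qquad(1\leq i\leq5)
\]
such that for all $i\neq j$
\begin{align}
R_{ij}\,\xi_+^i\otimes\xi_{++}^j&=\xi_+^j\otimes\xi_{++}^i,\label{P1}\\
R_{ij}\,\xi_-^i\otimes\xi_{--}^j&=w(x_{ij})\,\xi_-^j\otimes\xi_{--}^i,\label{P2}\\
R_{ij}\,\xi_+^i\otimes\xi_{+-}^j&=A^{y}(x_{ij})\,\xi_+^j\otimes\xi_{+-}^i-B^{y}(x_{ij})\,\xi_-^j\otimes\xi_{-+}^i,\label{P3}\\
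R_{ij}\,\xi_-^i\otimes\xi_{-+}^j&=A^{-y}(x_{ij})\,\xi_-^j\otimes\xi_{-+}^i-B^{-y}(x_{ij})\,\xi_+^j\otimes\xi_{+-}^i,\label{P4}\\
R^\pm_{ij}\,\xi_{\pm+}^i\otimes\xi_{\pm+-}^j&\in A^t(x_{ij})\,\xi_{\pm+}^j\otimes\xi_{\pm+-}^i+\xi_{\pm-}^j\otimes W.\label{P5}
\end{align}
\end{defi}

The relations \eqref{exch} at the three heights $\lambda$ and $\lambda-\hbar\epsilon_\pm$ produce a patch with $t=\lambda_a-\lambda_b-\hbar$, provided that all terms are finite and the vectors are nonzero. A subscript describes a path starting at $\lambda$, and the vector is the one on its last step, evaluated at $z_i$. For example $\xi^i_{-+}=\xi_a(z_i;\lambda-\hbar\epsilon_b)$. The operators are $R_{ij}=R(z_i,z_j;\lambda)$ and $R^\pm_{ij}=R(z_i,z_j;\lambda-\hbar\epsilon_\pm)$.

Fix a Hermitian inner product on $W$.

\begin{prop}\label{gap}
Fix an admissible point and $C>0$. There is $\delta>0$ such that no patch with $0<|t|<\delta$ has all its operators of norm at most $C$.
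\end{prop}

\begin{proof}
Suppose there is a sequence of such patches with $t\to0$. All $O$-estimates are along this sequence. For nonzero vectors let $D(\xi,\xi')$ be the sine of the angle between the lines they span.

\emph{Step 1: the pole of $A^t$.} In \eqref{P5}, project the first tensor leg onto the orthogonal complement of $\xi^j_{\pm-}$. This gives
\[
|A^t(x_{ij})|\,D(\xi^j_{\pm+},\xi^j_{\pm-})\leq C\,\frac{\|\xi^i_{\pm+}\|/\|\xi^i_{\pm+-}\|}{\|\xi^j_{\pm+}\|/\|\xi^j_{\pm+-}\|}.
\]
By admissibility $1/A^t(x_{ij})=O(t)$. For each sign choose $i$ so that the numerator on the right is minimal. Then $D(\xi^j_{\pm+},\xi^j_{\pm-})=O(t)$ for the four other indices $j$. After passing to a subsequence and renumbering the points, this holds for both signs and for $j=1,2,3$. From now on $i,j\in\{1,2,3\}$.

Write each vector $\xi$ as a nonzero multiple of a unit vector $\hat\xi$. We can choose the phases so that $\hat\xi^j_{\pm+}-\hat\xi^j_{\pm-}=O(t)$. Put
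\[
X^+_{ij}=\hat\xi^i_+\otimes\hat\xi^j_{++},\quad X^-_{ij}=\hat\xi^i_-\otimes\hat\xi^j_{--},\quad
Z^+_{ij}=\hat\xi^i_+\otimes\hat\xi^j_{+-},\quad Z^-_{ij}=\hat\xi^i_-\otimes\hat\xi^j_{-+}.
\]
Then $Z^\pm_{ij}=X^\pm_{ij}+O(t)$.

\emph{Step 2: equal steps.} By \eqref{P1} and \eqref{P2},
\begin{equation}\label{RX}
R_{ij}X^\pm_{ij}=\alpha^\pm_{ij}X^\pm_{ji},
\end{equation}
where $\alpha^+_{ij}=c^+_j/c^+_i$ and $\alpha^-_{ij}=w(x_{ij})c^-_j/c^-_i$ for certain nonzero scalars $c^\pm_i$. Hence
\begin{equation}\label{cycle}
\alpha^+_{12}\alpha^+_{23}\alpha^+_{31}=1,\qquad\alpha^-_{12}\alpha^-_{23}\alpha^-_{31}=w(x_{12})w(x_{23})w(x_{31}).
\end{equation}
We also have $|\alpha^\pm_{ij}|\leq C$ and $\alpha^\pm_{ij}\alpha^\pm_{ji}=1$. So $|\alpha^\pm_{ij}|\geq1/C$.

\emph{Step 3: mixed steps.} Define $\varrho^\pm_{ij}\neq0$ by $\xi^i_\pm\otimes\xi^j_{\pm\mp}=\varrho^\pm_{ij}Z^\pm_{ij}$. Then \eqref{P3} and \eqref{P4} give
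\[
R_{ij}Z^\pm_{ij}\in\beta^\pm_{ij}Z^\mp_{ji}+\C Z^\pm_{ji},\qquad
\beta^\pm_{ij}=-B^{\pm y}(x_{ij})\,\varrho^\mp_{ji}/\varrho^\pm_{ij}.
\]
On the other hand $R_{ij}Z^\pm_{ij}=\alpha^\pm_{ij}Z^\pm_{ji}+O(t)$ by \eqref{RX}. Projecting onto the orthogonal complement of $Z^\pm_{ji}$, we obtain
\begin{equation}\label{betabound}
|\beta^\pm_{ij}|\,D(Z^+_{ji},Z^-_{ji})=O(t).
\end{equation}
The unknown scalars cancel in the product
\[
\beta^+_{ij}\beta^-_{ji}=B^y(x_{ij})B^{-y}(-x_{ij})=-\frac{[t][2\hbar+t][x_{ij}]^2}{[\hbar+t]^2[\hbar-x_{ij}][\hbar+x_{ij}]}.
\]
Since $2\hbar\notin\Lambda$, this function of $t$ has a \emph{simple} zero at $t=0$. Multiplying the estimates \eqref{betabound} for $\beta^+_{ij}$ and $\beta^-_{ji}$ therefore gives
\begin{equation}\label{DD}
D(Z^+_{ij},Z^-_{ij})\,D(Z^+_{ji},Z^-_{ji})=O(t).
\end{equation}

\emph{Step 4: the limit.} Pass to a subsequence along which the unit vectors, the $R_{ij}$ and the $\alpha^\pm_{ij}$ converge, and use the same symbols for the limits. By \eqref{DD}, the vectors $X^+_{ij}$ and $X^-_{ij}$ are proportional for at least one of the two orders of each pair $\{i,j\}$. By \eqref{RX} and $\alpha^\pm_{ij}\neq0$, they are then proportional for both orders.

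These vectors are pure tensors. So $\hat\xi^i_-=\gamma_i\hat\xi^i_+$ and $\hat\xi^i_{--}=\gamma_i'\hat\xi^i_{++}$ for $i=1,2,3$, with nonzero scalars $\gamma_i$ and $\gamma_i'$. Now \eqref{RX} gives
\[
\alpha^-_{ij}\gamma_j\gamma_i'=\alpha^+_{ij}\gamma_i\gamma_j'.
\]
Multiply these equations for $(i,j)=(1,2),(2,3),(3,1)$. By \eqref{cycle} we get $w(x_{12})w(x_{23})w(x_{31})=1$, which contradicts \eqref{triple}.
\end{proof}

\subsection{Meromorphic transformations}
We prove Theorem \ref{main2}{\bf (b)}. Suppose that the polar set of $R$ contains neither of the two hyperplanes. If $\lambda^0_a-\lambda^0_b=\hbar$, then the points $\lambda^0-\hbar\epsilon_\pm$ lie on the hyperplane $\lambda_a=\lambda_b$. So we can choose an admissible point and such a $\lambda^0$ with the following two properties.
\begin{itemize}
\item The function $R$ is holomorphic at $(z_i,z_j;\lambda^0)$ and $(z_i,z_j;\lambda^0-\hbar\epsilon_\pm)$ for all $i\neq j$.
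\item Each $\xi_\pm(z_i;\cdot)$ is a nonzero meromorphic function of $\lambda$.
\end{itemize}
Generic $\lambda$ tending to $\lambda^0$ then give patches with bounded operators and $t\to0$. This contradicts Proposition \ref{gap}.

Suppose that $R$ is constant in a direction $\gamma\in\C^d$. Its polar set is a proper analytic subset that is invariant under translation by $\C\gamma$. It can only contain one of the two hyperplanes if $\gamma_a=\gamma_b$. This holds for every even $a$ and odd $b$, so $\gamma\in\C(1,\dots,1)$.

This proves {\bf (b)}. A vertex matrix is constant in every direction, so the ``only if'' part of {\bf (a)} follows as well. \qed

\subsection{Lattices of heights}
We prove the ``only if'' part of Theorem \ref{main2}{\bf (c)}. Let $\hbar$ have infinite order in $\C/\Lambda$, and suppose that $\mathcal O$ carries a system of intertwining vectors. Since $\mathcal O$ is countable, there is an admissible point at which all $R(z_i,z_j)$ with $i\neq j$ are finite and all $\xi_\pm(z_i;\lambda)$ with $\lambda\in\mathcal O$ are finite and nonzero.

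Fix $R_{ij}=R^\pm_{ij}=R(z_i,z_j)$. Let $\mathcal T$ be the set of $t$ for which a patch with these operators exists. It contains $\lambda_a-\lambda_b-\hbar$ for all $\lambda\in\mathcal O$, so it is infinite modulo $\Lambda$. The lattice need not come close to $t=0$, and we bridge this gap algebraically.

Put $k_i=[y+z_i]/[y]$ and $l=[y]/[y-\hbar]$. Multiply the vectors $\xi^i_+$, $\xi^i_{++}$ and $\xi^i_{-+}$ by $k_i$, and the vectors $\xi^i_{+-}$ by $l$. This preserves \eqref{P1} and \eqref{P2}. The coefficients in \eqref{P3}--\eqref{P5} become
\[
A^y(x_{ij})\frac{k_i}{k_j},\quad B^y(x_{ij})\,l,\quad A^{-y}(x_{ij})\frac{k_j}{k_i},\quad\frac{B^{-y}(x_{ij})}l,\quad A^t(x_{ij})\frac{k_i}{k_j}.
\]
By \eqref{qp} and \eqref{mult} these are elliptic functions of $t$.

Remove from $\C/\Lambda$ the finitely many zeros and poles of the $k_i$ and $l$, and the poles of these coefficients. What remains is an affine algebraic curve $E$. For $t$ lying over $E$, membership of $\mathcal T$ is equivalent to the solvability of a system of polynomial equations whose coefficients are regular functions on $E$. The unknowns are the nonzero vectors of the patch, together with auxiliary vectors in $W$ for \eqref{P5}.

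By Chevalley's theorem, the image of a morphism of varieties is constructible \cite[\S 4.4]{H}. So the system is solvable over a constructible subset of $E$. This subset is infinite, hence cofinite. Thus $\mathcal T$ contains all sufficiently small $t\neq0$, which contradicts Proposition \ref{gap}. \qed

\section{The exceptional parameters}\label{Sec6}

It remains to prove the existence statements of Theorem \ref{main2}. Put $\ell(\lambda)=\sum_a\sigma_a\lambda_a$, so that $\ell(\lambda-\hbar\epsilon_a)=\ell(\lambda)-\hbar$ for every $a$.

\subsection{The case $2\hbar\in\Lambda$}
We use the realisation of Belavin's matrix on theta functions, due to Shibukawa and Ueno \cite{SU} and Felder and Pasquier \cite{FP}. For $n=0$ the argument below is Shibukawa's \cite{Sh} derivation of the classical face-vertex transformation.

Let $\Theta$ be the $d$-dimensional space of entire functions with the same quasi-periodicity as $[u]^d$. Let $W=\Theta^*$, and let $\ev(u)\in W$ be evaluation at $u$. For $F\in\Theta\otimes\Theta$ define $F^x$ by
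\[
F^x\Bigl(u-\frac xd,v+\frac\hbar d\Bigr)=A^{u-v}(x)F\Bigl(u,v+\frac{\hbar-x}d\Bigr)+B^{u-v}(x)F\Bigl(v,u+\frac{\hbar-x}d\Bigr).
\]
By \eqref{mult}, $F^x$ has the quasi-periodicity of $\Theta$ in each variable. The residues of the two terms at $u=v$ cancel. Hence $F^x\in\Theta\otimes\Theta$. Let $R(x)\in\End(W\otimes W)$ be the transpose of $F\mapsto F^x$, and put
\[
\xi_a(z;\lambda)=\ev\Bigl(\lambda_a-\frac{z+\ell(\lambda)}d\Bigr).
\]

We check \eqref{exch} for $R(z_1-z_2)$. Take $u=\lambda_a-(z_2+\ell(\lambda))/d$. For $a\neq b$, the choice $v=u-\lambda_a+\lambda_b$ gives the second relation of \eqref{exch} without the sign $\sigma_a\sigma_b$. For even $a$, the choice $v=u-\hbar$ gives the first relation, because $A^\hbar=1$ and $B^\hbar=0$.

For odd $a$ we use $2\hbar=j+l\tau$ with $j,l\in\Z$. By \eqref{qp} we have $w(x)=e^{-2\pi\ii lx}$ and
\[
\xi_a(z;\lambda-\hbar\epsilon_a)=C(\lambda)\,e^{2\pi\ii lz}\ev\Bigl(\lambda_a-\hbar-\frac{z+\ell(\lambda)-\hbar}d\Bigr),
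\]
with $C(\lambda)$ independent of $z$. So the same choice $v=u-\hbar$ gives the first relation with the factor $e^{2\pi\ii l(z_2-z_1)}=w(x)$.

To insert the signs $\sigma_a\sigma_b$, multiply $\xi_a$ by $\exp\bigl(\pi\ii\hbar^{-1}\sum_{b\text{ odd}}\lambda_b\bigr)$ for every even $a$. This factor changes sign under an odd step and is unchanged under an even step. Now \eqref{exch} holds.

The vectors $\ev(u_1),\dots,\ev(u_d)$ form a basis of $W$ if the $u_a$ are distinct modulo $\Lambda$ and $\sum_au_a\notin\Lambda$. So $S(z;\lambda)$ is generically invertible. Conjugating \eqref{dYB} by $S$ gives
\[
R_{12}(x)R_{23}(x+y)R_{12}(y)=R_{23}(y)R_{12}(x+y)R_{23}(x).
\]
This completes the proof of Theorem \ref{main2}{\bf (a)}. \qed

\subsection{The case of finite order}
Suppose that $k\hbar=j+l\tau$ with $k\geq1$ and $j,l\in\Z$. Put $c=\pi\ii l/(k\hbar)$ and $[x]'=e^{cx^2}[x]$. By \eqref{qp}, $[x+k\hbar]'$ is a constant multiple of $[x]'$. Let $\cR'$ be obtained from $\cR$ by replacing $[\,\cdot\,]$ with $[\,\cdot\,]'$ in \eqref{AB}. Then $\cR'(x;\lambda)$ is periodic in $\lambda$ under $k\hbar\Z^d$. The entries $w_a$, $A^y$ and $B^y$ of $\cR$ turn into those of $e^{-2c\hbar x}\cR'$ upon multiplication by
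\begin{equation}\label{ratios}
e^{-2c\hbar\sigma_ax},\qquad e^{-2cxy},\qquad e^{-2c\hbar y},
\end{equation}
respectively.

Let $W$ have a basis $e_{\lambda,a}$, indexed by $\lambda\in\mathcal O$ modulo $k\hbar\Z^d$ and by $1\leq a\leq d$. Let $R(z_1,z_2)$ act on the tensors $e_{\lambda,a}\otimes e_{\lambda-\hbar\epsilon_a,b}$ as $e^{-2c\hbar x}\cR'(x;\lambda)$ acts on the tensors $v_a\otimes v_b$, where $x=z_1-z_2$. Let it vanish on the other basis tensors. Put
\[
\xi_a(z;\lambda)=e^{2c\lambda_a(z+\ell(\lambda))}\,e_{\lambda,a}\qquad(\lambda\in\mathcal O).
\]
In \eqref{exch}, divide the exponential factor of each term on the right by that of the left hand side. The quotients are exactly the three factors \eqref{ratios}. Hence \eqref{exch} holds on $\mathcal O$. This proves Theorem \ref{main2}{\bf (c)} and completes the proof of Theorem \ref{main2}. \qed

\end{document}
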